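\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Rc}{\check R}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\Pf}{Pf}

\title{The complete groundstate of the O($n=1$) loop model\\ with two open boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed formula for all $2^L$ components of the groundstate of the inhomogeneous O($n=1$) loop model on a strip of width $L$ with two open boundaries. It is a specialisation of a Laurent polynomial solution of the two-boundary $q$KZ equation, which we construct for every $q\neq0,1$. As corollaries we prove that the groundstate has the expected degree, that its homogeneous limit is integral, and that a conditional formula for the boundary-to-boundary current is correct.
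\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

The dense O($n=1$) loop model, which describes critical bond percolation, is one of the few interacting critical systems whose groundstate is accessible at every finite size. This was first seen numerically \cite{BGN,RS,MNGB}. Di Francesco and Zinn-Justin \cite{DFZJ04} turned it into a method by making the model inhomogeneous, so that the groundstate becomes a polynomial solution of the $q$-deformed Knizhnik-Zamolodchikov ($q$KZ) equation. On a strip the method has been applied to two reflecting boundaries \cite{DF05,DFZJ07}, and to one reflecting and one open boundary \cite{ZJ07}. In both cases one component is a product of simple factors, and the others follow from it by divided differences \cite{GP}.

Two open boundaries are harder. De Gier, Ponsaing and Shigechi \cite{GPS} found two of the $2^L$ components, and expressed the normalisation as a product of four symplectic characters. They assumed that the groundstate has the least degree compatible with its recursions, and extrapolated the factors in these recursions from small sizes. They also observed that, already for $L=3$, divided differences do not recover the whole vector from these two components. Cantini \cite{Can} proved the sum rule through a relation with the model with one open boundary. He also considered generic $q$. From the case $L=2$ he found the parameters for which a polynomial solution should exist, and he described this solution recursively, subject to assumptions on the recursion. The later constructions of solutions from Koornwinder polynomials \cite{SV,Shi} concern other families of parameters. To our knowledge there has been neither an existence proof for Cantini's family, nor a closed formula for a general component of the groundstate.

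Here we give both. Theorem~\ref{th:main} expresses the whole solution, for all $L$ and all $q\ne0,1$, as the symmetrisation of one factorised term over signed permutations. At $q=e^{2\pi\ii/3}$ the formula needs no limit, and Theorem~\ref{th:gs} identifies it with the groundstate. This contains the results of \cite{GPS} without their assumptions, and adds coprimality and integrality of the components. The dependence on $q$ also carries information about percolation itself. By differentiating in $q$ we prove, in Theorem~\ref{th:cur}, the formula for the current which de Gier, Nienhuis and Ponsaing \cite{GNP} obtained under a technical assumption.

\section{Two-boundary Temperley-Lieb algebra}

We use the notation
\[
[u]=u-u^{-1},\qquad \{u\}=u+u^{-1},\qquad d(u,v)=\{u\}-\{v\}=(u-v)(1-1/uv),
\]
and the elementary identities
\begin{equation}\label{elem}
\begin{gathered}
d(uv,u/v)=[u][v],\\
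d(cu,v)\,d(u/c,v)=d(u,cv)\,d(u,v/c)=\{u\}^2+\{v\}^2-\{c\}\{u\}\{v\}+[c]^2 .
\end{gathered}
\end{equation}
The weights of the model depend on one parameter $r$,
\begin{equation}\label{par}
q=r^4,\qquad n=-\{q\},\qquad \beta=-1/\{r\}.
\end{equation}
Until it is specialised, $r$ is an indeterminate. The O($n=1$) model is the point $r=\omega:=e^{2\pi\ii/3}$, where $q=\omega$ and $n=\beta=1$.

\subsection{Action on link patterns}

A link pattern is a word of $L$ parentheses. Matching parentheses are linked sites. An unmatched `$)$' is attached to the left boundary, and an unmatched `$($' to the right boundary. Let $M_L$ be the $\mathbb C(r)$-span of the $2^L$ patterns.

For $1\le i\le L-1$ the generator $e_i$ links sites $i$ and $i+1$, and joins their former partners. The generator $e_0$ attaches site $1$ and its former partner to the left boundary, and $e_L$ acts likewise on the right. A line which no longer meets any site is erased. Its weight is $n$ if it is a closed loop, $1$ if both ends lie on one boundary, and $\beta$ if it is a \emph{crossing line} joining the two boundaries. Thus
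\begin{equation}\label{TL}
e_i^2=ne_i,\quad e_ie_{i\pm1}e_i=e_i\quad(1\le i\le L-1),\qquad e_0^2=e_0,\quad e_L^2=e_L,
\end{equation}
and $e_ie_j=e_je_i$ for $|i-j|>1$. The parameter $b$ of \cite{GN,GPS} is $\beta^2$. The following facts are known \cite{GN}, but a direct proof is short.

\begin{lem}\label{lem:irr}
Up to a power of $\beta$, any pattern can be reached from any other by the generators. The module $M_L$ is irreducible over $\mathbb C(r)$.
\end{lem}

\begin{proof}
The generator $e_i$ changes `$)($' at sites $i,i+1$ into `$()$', $e_0$ changes an initial `$($' into `$)$', and $e_L$ changes a final `$)$' into `$($'. No other letter changes in these moves. So the letters `$)$' can all be moved out at the right, and new ones brought in from the left to any prescribed positions.

Let $\langle\alpha,\alpha'\rangle$ be the weight of the diagram obtained by gluing $\alpha'$ to the reflection of $\alpha$. The $e_i$ are self-adjoint for this form. If $\alpha$ and $\alpha'$ have $l$ and $l'$ links, the diagram has at most $(l+l')/2$ closed loops, with equality only if the links coincide. If they coincide and $\alpha\neq\alpha'$, there is a crossing line. As $r\to0$ we have $n\to\infty$ and $\beta\to0$, so the matrix $n^{-(l+l')/2}\langle\alpha,\alpha'\rangle$ tends to the identity. The form is therefore nondegenerate.

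Let $\alpha_0$ be the alternating word $()()\cdots$ and $I$ the product of the generators of odd index, so that $Iv=\langle\alpha_0,v\rangle\alpha_0$ for all $v$. Since $\alpha_0$ generates $M_L$, a nonzero submodule contains some $v$ with $\langle\alpha_0,v\rangle\neq0$. It then contains $\alpha_0$, and equals $M_L$.
\end{proof}

At $r=\omega$ the module is reducible. This causes the difficulty met in \cite{GPS}, and is our reason for starting with generic $r$.

\section{The $q$-Knizhnik-Zamolodchikov equation}

\subsection{Baxterisation}

We introduce variables $x=(x_1,\dots,x_L)$ and boundary parameters $y_i=\{\zeta_i\}$, and put
\[
k_1(u)=y_1-\{u/r^2\},\qquad k_2(u)=y_2-\{u/r\}.
\]
Let $\pi_i$ exchange $x_i$ and $x_{i+1}$, let $\pi_0$ send $x_1$ to $1/x_1$, and let $\pi_L$ send $x_L$ to $r^6/x_L$. The $q$KZ equation for $\Psi=\sum_\alpha\psi_\alpha(x;y_1,y_2)\ket\alpha$ is
\begin{equation}\label{qkz}
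\pi_i\Psi=\Rc_i\Psi\qquad(0\le i\le L),
\end{equation}
where
\begin{gather*}
\Rc_i=\frac{(qx_{i+1}-x_i/q)-(x_i-x_{i+1})e_i}{qx_i-x_{i+1}/q}\qquad(1\le i\le L-1),\\
\Rc_0=e_0+\frac{k_1(1/x_1)}{k_1(x_1)}(1-e_0),\qquad
\Rc_L=e_L+\frac{k_2(r^6/x_L)}{k_2(x_L)}(1-e_L).
\end{gather*}
In the variables $x_i/r^3$ this is the system of \cite{Can} with shift $q^{-3/2}$. At $r=\omega$ it is the system of \cite{GPS}, our $x_i$ and $\zeta_i$ being the squares of the variables used there. The last equation in \eqref{qkz} says precisely that
\begin{equation}\label{last}
e_L\Psi\quad\text{and}\quad (1-e_L)\Psi/k_2(x_L)\quad\text{are $\pi_L$-invariant}.
\end{equation}

Let $W_L$ be the group of signed permutations, generated by $\pi_0,\dots,\pi_{L-1}$. The $\Rc_i$ satisfy the unitarity, Yang-Baxter and reflection equations \cite{Can,SV}. Hence the operators
\begin{equation}\label{sigma}
\sigma_i v=\pi_i(\Rc_iv)\qquad(0\le i\le L-1)
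\end{equation}
generate an action $g\mapsto\sigma_g$ of $W_L$ on vector valued rational functions. Solutions of \eqref{qkz} are invariant under it, and $\sigma_g(fv)=g(f)\,\sigma_gv$ for scalar $f$.

\subsection{Hecke operators}

Equation \eqref{qkz} can be rewritten as $e_i\Psi=E_i\Psi$, where the $E_i$ act on the components:
\begin{gather*}
E_i=n+\frac{qx_i-x_{i+1}/q}{x_i-x_{i+1}}(1-\pi_i)\qquad(1\le i\le L-1),\\
E_0=1-\frac{k_1(x_1)}{[r^2][x_1]}(1-\pi_0),\qquad
E_L=1+\frac{k_2(x_L)}{[r^2][x_L/r^3]}(1-\pi_L).
\end{gather*}
These operators preserve Laurent polynomials. Put $T_i=-1-qE_i$ for $1\le i<L$, and $T_L=-1-(q-1)E_L$. With $u=x_L/r^3$,
\[
T_i=q^2+\frac{q^2x_i-x_{i+1}}{x_i-x_{i+1}}(\pi_i-1),\qquad
T_L=-q+\frac{1-r^2y_2u+qu^2}{1-u^2}(\pi_L-1).
\]
These are Noumi's operators \cite{Nou,Sahi}. They satisfy the braid relations of type $B_L$, together with $(T_i+1)(T_i-q^2)=0$ and $(T_L+1)(T_L+q)=0$. By \eqref{TL} the same relations hold if each $E_i$ is replaced by $e_i$.

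\subsection{Example $L=1$}

For one site a solution is
\begin{equation}\label{L1}
\Psi_1=k_1(x_1)\ket{\,(\,}+k_2(x_1)\ket{\,)\,}.
\end{equation}
Indeed, up to terms independent of $x_1$, the combinations $\beta k_1+k_2$ and $k_1+\beta k_2$ equal $\beta\{x_1\}$ and $\beta\{x_1/r^3\}$. This gives \eqref{last} and its analogue on the left. We also set $\Psi_0=1$.

\section{Solution for general system size}

\subsection{The extremal component}

Our candidate for $\psi_{(\cdots(}$ is $\Delta_LF_L$, where
\begin{align}
\Delta_L&=\prod_{i=1}^Lk_1(x_i)\prod_{i<j}d(x_i,x_j/q^2),\\
F_L(x;y_2)&=\prod_{i<j}\frac{h(x_i,x_j)}{d(x_i,x_j)}\ 
\Pf\left(\frac{d(x_i,x_j)\bigl(\{x_i\}+\{x_j\}-\{r\}y_2\bigr)}{h(x_i,x_j)}\right)_{1\le i,j\le L},\label{pf}
\end{align}
and $h(u,v)=d(r^2u,v)\,d(u/r^2,v)$. For odd $L$ the matrix is bordered antisymmetrically by a last column of ones. Pfaffians of this shape go back to Kuperberg \cite{Kup}, see also \cite{DF05}. This one is designed to solve the bulk recursion of \cite{Can}.

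We say that a Laurent polynomial has \emph{degree at most} $\lambda\in\mathbb Z^L$ if its exponents in $x$ lie in the convex hull of $W_L\lambda$. The next lemma is proved in Appendix~\ref{ap:pf}.

\begin{lem}\label{lem:pf}
\begin{itemize}
\item[i.] $F_L$ is a symmetric polynomial in the $\{x_i\}$, of degree at most $(L-1,\dots,1,0)$, in which $\prod x_i^{L-i}$ has coefficient $1$. Its degree in $y_2$ is at most $\lfloor L/2\rfloor$.
\item[ii.] $F_{L+2}(u,r^2u,x)=\{r\}(\{ru\}-y_2)\,F_L(x)\prod_{i=1}^Ld(u/r^2,x_i)\,d(r^4u,x_i)$.
\item[iii.] $F_L(x_1,\dots,x_{L-1},z;\{z/r\})=F_{L-1}(x_1,\dots,x_{L-1};\{r^3z\})\prod_{i<L}d(x_i,z/r^2)$.
\item[iv.] The function $G(w)=F_{L+2}(w/r^2,r^2w,x)/\prod_{i=1}^Ld(w,x_i)$ is a polynomial in $\{w\}$ of degree $L+1$, with leading coefficient $\{r^2\}F_L(x)$.
\end{itemize}
\end{lem}

The factors in $\Delta_L$ give $E_i(\Delta_LF_L)=0$ for $0\le i<L$. The key fact is the following proposition, proved by a residue calculation in Appendix~\ref{ap:res}.

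\begin{prop}\label{pr:key}
Let $L\ge2$, $\eta_0=\Delta_LF_L$ and $\eta_{L+1}=0$. There are rational functions $\eta_1,\dots,\eta_L$ such that
\begin{align}
E_L\eta_0&=\eta_0+\eta_L,\label{ra}\\
E_{j-1}\eta_j&=n\eta_j+\eta_{j-1}+\eta_{j+1}+\eta_0\qquad(2\le j\le L),\label{rb}\\
E_0\eta_1&=\eta_1+\eta_2+\beta^2\eta_0.\label{rc}
\end{align}
\end{prop}

\subsection{Existence and degree}

We now show that these $L+1$ relations imply the whole $q$KZ equation. Reductions of this kind to one scalar function are used in \cite{KT,GP,Shi}. Let $\mu=(2L-1,2L-3,\dots,1)$.

\begin{prop}\label{pr:ex}
There is exactly one solution $\Psi_L$ of \eqref{qkz} with $\psi_{(\cdots(}=\Delta_LF_L$. Its components are Laurent polynomials in $x$ of degree at most $\mu$, and polynomials in $y_1,y_2$ of degree less than $2L$ in $y_2$.
\end{prop}

\begin{proof}
Write $\xi_\alpha\in M_L^*$ for the coordinate of the pattern $\alpha$, and put $\xi_0=\xi_{(\cdots(}$. The covectors which annihilate a given solution form a submodule of $M_L^*$. By Lemma~\ref{lem:irr}, a solution is therefore determined by $\psi_{(\cdots(}$. For existence we may take $L\ge2$, by \eqref{L1}.

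For $2\le j\le L$ let $\xi_j$ be the coordinate of the pattern whose only `$)$' is at site $j$. Put $\xi_{L+1}=0$ and
\[
\xi_1=\beta\,\xi_{)((\cdots(}+\xi_{))(\cdots(}\ .
\]
These covectors satisfy \eqref{ra}--\eqref{rc} with $E_i$ replaced by the transpose $e_i^t$. Relations \eqref{ra} and \eqref{rc} hold because $e_L$ and $e_0$ alter only the last and the first letter. For \eqref{rb}, list the preimages under $e_{j-1}$ by their letters at sites $j-1,j$. The letters `$()$' contribute $n\xi_j$, and `$(($' contribute $\xi_0+\xi_{j+1}$. For $j\ge3$, `$)($' contribute $\xi_{j-1}$ and `$))$' nothing. For $j=2$ these last two cases together give $\xi_1$.

Now let $\epsilon_i=e_i^t\oplus E_i$ act on pairs (covector, function), and define $T_1,\dots,T_L$ from the $\epsilon_i$ as before. The pairs $v_j=(\xi_j,\eta_j)$ satisfy \eqref{ra}--\eqref{rc}, and $\epsilon_iv_0=0$ for $0\le i<L$. Let $N$ be the $\mathbb C(r)$-space generated from $v_0$ by $T_1,\dots,T_L$. As $v_0$ is an eigenvector of $T_1,\dots,T_{L-1}$, this space is spanned by the $2^L$ vectors
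\begin{equation}\label{span}
U_{j_m}\cdots U_{j_1}v_0,\qquad 1\le j_1<\dots<j_m\le L,\qquad U_j=T_jT_{j+1}\cdots T_L,
\end{equation}
which correspond to the minimal coset representatives of the symmetric group in the Weyl group of type $B_L$.

We claim that $\epsilon_0N\subset N$. Since $\epsilon_0$ commutes with $T_2,\dots,T_L$ and kills $v_0$, it is enough to show that $\epsilon_0U_1v_0\in N$. We have $T_{j-1}U_kv_0=-U_kv_0$ for $k>j$. Descending induction on $j$, using \eqref{ra} and \eqref{rb}, then shows that $v_j$ is a nonzero multiple of $U_jv_0$ plus a combination of $v_0$ and the $U_kv_0$ with $k>j$. So all $v_j$ lie in $N$, and $\epsilon_0U_1v_0$ is a multiple of $\epsilon_0v_1$. This lies in $N$ by \eqref{rc}.

The projection $N\to M_L^*$ thus has a nonzero submodule as its image. By Lemma~\ref{lem:irr} it is onto, and since $\dim N\le2^L$ it is bijective. Define $\psi_\alpha$ by $(\xi_\alpha,\psi_\alpha)\in N$. Stability of $N$ under $\epsilon_i$ is the equation $e_i\Psi=E_i\Psi$.

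Finally, $\Delta_LF_L$ has degree at most $\mu$. The $T_i$ preserve this property, because the exponents of $T_ix^\lambda$ lie on the segment joining $\lambda$ to its reflection. Each $U_j$ in \eqref{span} raises the degree in $y_2$ by at most one, so that degree is at most $L+\lfloor L/2\rfloor<2L$.
\end{proof}

\subsection{Recursion}

Let $\varphi:M_{L-1}\to M_L$ append a `$($'. The next result extends the boundary recursion of \cite{GPS} to generic $q$, and determines its proportionality factor.

\begin{prop}\label{pr:rec}
With $\rho=k_1(x_L)\prod_{i<L}d(x_i,x_L/q^2)\,d(x_i,x_L/r^2)$ we have
\begin{equation}\label{rec}
\Psi_L(x;y_1,\{x_L/r\})=\rho\ \varphi\,\Psi_{L-1}(x_1,\dots,x_{L-1};y_1,\{r^3x_L\}).
\end{equation}
\end{prop}

\begin{proof}
The case $L=1$ is \eqref{L1}. Let $L\ge2$, and write $z=x_L$ and $u=x_{L-1}$. When $y_2=\{z/r\}$ we have $k_2(z)=0$, so that $e_L\Psi_L=E_L\Psi_L=\Psi_L$. Hence the left side of \eqref{rec} equals $\rho\,\varphi\Psi'$ for some rational vector $\Psi'$. This vector satisfies \eqref{qkz} for $i\le L-2$, since for these $i$ the map $\varphi$ commutes with $e_i$ and $\rho$ is $\pi_i$-invariant.

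Let $e'$ be the right boundary generator of $M_{L-1}$. Then $e_L\varphi=\varphi$ and $e_Le_{L-1}\varphi=\varphi e'$, so
\[
e_L\Psi_L(\dots,z,u;y_1,\{z/r\})=\frac{\rho}{qu-z/q}\,\varphi\Bigl((1+q^{-1})(qz-u)\,e'+(qz-u/q)(1-e')\Bigr)\Psi'.
\]
By \eqref{last} the left side is invariant under $u\mapsto r^6/u$. Put $k_2'(u)=\{r^3z\}-\{u/r\}$, and consider
\[
\frac{\rho\,(qz-u)}{qu-z/q}\qquad\text{and}\qquad\frac{\rho\,(qz-u/q)\,k_2'(u)}{qu-z/q}.
\]
Both are centred Laurent polynomials in $u$. The zeros of the first are $r^8/z$, $z/r^2$, $r^2/z$ and $r^4z$. The second has the further zeros $r^8z$ and $1/(r^2z)$. These come in pairs with product $r^6$, so both polynomials are invariant under $u\mapsto r^6/u$. It follows that $e'\Psi'$ and $(1-e')\Psi'/k_2'(u)$ are invariant.

So $\Psi'$ solves the $q$KZ equation of size $L-1$ with right parameter $\{r^3z\}$. By Lemma~\ref{lem:pf}.iii its extremal component is that of $\Psi_{L-1}$, and this component determines a solution.
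\end{proof}

\subsection{Solution}

Put $Y_j=\{r^3x_{j+1}\}$ for $j<L$ and $Y_L=y_2$, and define the product
\begin{equation}\label{C}
C_L=\Delta_L\prod_{j=1}^L\frac{\{rx_j\}-Y_j}{[r][x_j]}\ 
\prod_{1\le i<j\le L}\frac{(\{rx_i\}-Y_j)(\{x_i/r\}-Y_j)}{d(x_i,x_j)}.
\end{equation}

\begin{thm}\label{th:main}
For every $L\ge1$ and every complex $r\ne0$ with $r^4\neq1$, the vector
\begin{equation}\label{main}
\Psi_L=\sum_{g\in W_L}\sigma_g\Bigl(C_L\ \ket{\,((\cdots(\,}\Bigr)
\end{equation}
solves the $q$KZ equation \eqref{qkz}. Its components are Laurent polynomials in $x$ of degree at most $\mu$, and polynomials in $y_1,y_2$, with coefficients in $\mathbb Z[r^{\pm1},1/[r^2]]$. Its extremal component is $\psi_{(\cdots(}=\Delta_LF_L$, in which $x^\mu$ has coefficient $(-r^{-2})^L$.
\end{thm}

\begin{proof}
Let $r$ first be an indeterminate, and let $\Psi_L$ be the solution of Proposition~\ref{pr:ex}. As a polynomial in $y_2$ it is determined by its values at the $2L$ nodes $\{x_j^{\pm1}/r\}$. By \eqref{elem} the Lagrange polynomial of the node $\{x_L/r\}$ is
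\[
\ell=\frac{\{rx_L\}-y_2}{[r][x_L]}\prod_{i<L}\frac{(\{rx_i\}-y_2)(\{x_i/r\}-y_2)}{d(x_i,x_L)\,d(x_i,x_L/r^2)}.
\]
The operator $\sigma_g$ fixes $\Psi_L$ and does not involve $y_2$. It therefore carries the value of $\Psi_L$ at the node $\{x_L/r\}$ to its value at $\{g(x_L)/r\}$. With \eqref{rec}, interpolation gives
\[
\Psi_L=\sum_{g\in W_L/W_{L-1}}\sigma_g\Bigl(\ell\rho\ \varphi\,\Psi_{L-1}(x_1,\dots,x_{L-1};y_1,\{r^3x_L\})\Bigr).
\]
Here $\ell\rho$ is $W_{L-1}$-invariant, $\varphi$ commutes with the action of $W_{L-1}$, and $C_L=\ell\rho\cdot\bigl(C_{L-1}|_{y_2=\{r^3x_L\}}\bigr)$. Induction on $L$ yields \eqref{main}.

Every term of \eqref{main} is a quotient of Laurent polynomials over the ring $\mathbb Z[r^{\pm1},1/[r^2]]$, which contains $\beta$ and $1/[r]$. The denominators are products of $W_L$-images of $[x_j]$, $d(x_i,x_j)$, $qx_i-x_j/q$ and $k_1(x_j)$. Their lexicographically leading coefficients are units, so by long division $\Psi_L$ has its coefficients in the same ring. We may therefore specialise $r$ as stated.
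\end{proof}

Each $\sigma_g$ is a product of at most $L^2$ of the two-term operators \eqref{sigma}. Formula \eqref{main} thus writes every $\psi_\alpha$ as a finite sum of explicit products, indexed by the tilings of finite diagrams which produce the pattern $\alpha$.

\section{The groundstate}

At $r=\omega$ the Hamiltonian of the model is
\[
H=c_1(1-e_0)+c_2(1-e_L)+\sum_{i=1}^{L-1}(1-e_i),\qquad c_i=\frac3{1+y_i}.
\]
Let $S_m(x_1,\dots,x_m)$ be the character of $Sp(2m)$ with highest weight $\lambda_j=\lfloor(m-j)/2\rfloor$. It is a symmetric polynomial in the $\{x_i\}$, of degree $\lfloor(m-1)/2\rfloor$ in each, with leading coefficient $S_{m-1}$. We use the known identity \cite{DF05,GPS}
\begin{equation}\label{Srec}
S_{m+2}(u,\omega u,x_1,\dots,x_m)=S_m(x_1,\dots,x_m)\prod_{i=1}^md(x_i,\omega^2u).
\end{equation}

\begin{thm}\label{th:gs}
Let $r=\omega$, and let $\Psi_L$ be given by \eqref{main}.
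\begin{itemize}
\item[i.] $\Psi_L$ is the groundstate of the double row transfer matrix. Every rational solution of \eqref{qkz} is a scalar function times $\Psi_L$.
\item[ii.] We have $F_L=S_L(x)\,S_{L+1}(x,\zeta_2)$, and the normalisation $Z_L=\sum_\alpha\psi_\alpha$ is
\begin{equation}\label{Z}
Z_L=S_L(x)\,S_{L+1}(\zeta_1,x)\,S_{L+1}(x,\zeta_2)\,S_{L+2}(\zeta_1,x,\zeta_2).
\end{equation}
\item[iii.] The components of $\Psi_L$ have no common factor. The groundstate in lowest terms therefore has degree exactly $\mu$.
\item[iv.] The vector $3^{-L^2}\Psi_L(1,\dots,1)$ is annihilated by $H$, and its components lie in $\mathbb Z[c_1^{-1},c_2^{-1}]$.
\end{itemize}
\end{thm}

The formulas in item ii are those of \cite{GPS,Can}. We derive them again because we need them for the vector \eqref{main}.

\subsection{Normalisation}

At $r=\omega$ every $\Rc_i$ preserves the sum of components, so $Z_L$ is $W_L$-invariant. Both sides of \eqref{Z} have degree less than $2L$ in $y_2$. It is therefore enough to compare them at the single node $\zeta_2=x_L/\omega$. There \eqref{rec} gives
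\[
Z_L=d(\zeta_1,\omega x_L)\prod_{i<L}d(x_i,\omega x_L)^2\cdot\bigl(Z_{L-1}|_{\zeta_2=x_L}\bigr).
\]
By \eqref{Srec}, applied to its last two factors, the right side of \eqref{Z} obeys the same recursion. Both sides equal $1$ for $L=0$. The formula for $F_L$ follows in the same way from Lemma~\ref{lem:pf}.iii.

\subsection{Uniqueness}

For any $r$, apply \eqref{qkz} successively for $i=1,\dots,L-1,L,L-1,\dots,1,0$. This carries $x_1$ to the right boundary and back, and gives
\begin{equation}\label{A}
A(x)\Psi(x)=\Psi(x_1/r^6,x_2,\dots,x_L),
\end{equation}
where the scattering matrix $A$ is a product of $2L$ factors of the form $a+be_i$. At $r=\omega$ each factor has $a+b=1$, and
\begin{equation}\label{weights}
b=\frac{1-t}{\omega t-\omega^{-1}}\quad\text{in the bulk},\qquad
b=\frac{[\omega][x_1]}{y_i-\{x_1/\omega\}}\quad\text{at the boundaries}.
\end{equation}
Here $t=x_1/x_j$ on the way out and $t=x_1x_j$ on the way back. For $x=(e^\varepsilon,1,\dots,1)$ we find
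\[
A=1+2\varepsilon H/[\omega]+O(\varepsilon^2).
\]
Hence $H\Psi_L(1,\dots,1)=0$. For $c_1,c_2>0$ the matrix $-H$ generates a Markov chain, which is irreducible by Lemma~\ref{lem:irr}. Its eigenvalue $0$ is algebraically simple. So the eigenvalue $1$ of $A$ is algebraically simple for small $\varepsilon\ne0$, and hence for generic $x$ and $y_i$. By \eqref{A} all solutions at $r=\omega$ are proportional.

The transfer matrix $\mathcal T$ satisfies $\Rc_i\mathcal T=(\pi_i\mathcal T)\Rc_i$ and preserves the sum of components \cite{GPS}. Thus $\mathcal T\Psi_L$ is a solution with the same nonzero sum as $\Psi_L$, and $\mathcal T\Psi_L=\Psi_L$. This eigenvalue is simple at the homogeneous point by the Perron-Frobenius theorem, and so it is simple generically. This proves item i.

Uniqueness extends to indeterminate $r$. Suppose that $\Xi$ is a solution, rational in all variables, with $\Psi_L\wedge\Xi\neq0$. After multiplication by a power of $r-\omega$ this bivector has a finite nonzero limit at $r=\omega$. The limit has the form $\Psi_L\wedge v$ and is fixed by $A$, which contradicts the simplicity of the eigenvalue $1$. Hence $\Xi=f\Psi_L$. The function $f$ is invariant under all the $\pi_i$, and so under each shift $x_i\mapsto r^6x_i$. It is therefore independent of $x$.

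We apply this to the mirror image of $\Psi_L$, obtained by reflecting the patterns, exchanging $y_1$ and $y_2$, and substituting $x_i\mapsto r^3/x_{L+1-i}$. This involution preserves \eqref{qkz}. The coefficient of $x^\mu$ shows that the corresponding $f$ is a polynomial in $y_1,y_2$. As $f(y_1,y_2)f(y_2,y_1)=1$, we get $f=\pm1$, and \eqref{Z} gives $f=1$. So for every $r$ the other extremal component is
\begin{equation}\label{other}
\psi_{)\cdots)}=F_L(x_1/r^3,\dots,x_L/r^3;y_1)\prod_{i=1}^Lk_2(x_i)\prod_{i<j}d(x_j/r^3,r^5x_i).
\end{equation}

\subsection{Degree}

We prove item iii by induction, starting from $\Psi_0=1$. Suppose that $f$ is an irreducible common factor in $\mathbb C[x^{\pm1},y_1,y_2]$. Then $f$ divides $Z_L$. By \eqref{Srec}, $Z_L$ does not vanish identically when two of its $L+2$ arguments have ratio $\omega$. So $f$ is not one of the $k_2(x_i)$, and does not divide $\rho$.

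By \eqref{other}, $f$ is then independent of $y_2$. By \eqref{rec} it divides every component of $\Psi_{L-1}(x_1,\dots,x_{L-1};y_1,\{x_L\})$. The map $x_L\mapsto\{x_L\}$ is finite, so the components of $\Psi_{L-1}$ vanish on a common hypersurface. This contradicts the induction hypothesis.

\subsection{Homogeneous limit}

Let $\lambda=1-\omega$, so that $\lambda^2=-3\omega$. By Theorem~\ref{th:main} the coefficients of $\Psi_L$ lie in $\mathbb Z[\omega,1/\lambda]$. Substitute $x_i=1+\lambda u_i$ and $y_i=3c_i^{-1}-1$. For a polynomial in the $u_i$ and $c_i^{-1}$ take the least $\lambda$-adic order of its coefficients, and extend this valuation to rational functions.

Let $s,s'$ be of the form $\omega^kx_i^{\pm1}$, with different indices $i$. Then $s-s'$, $[x_i]$ and $[\omega]$ have valuation $1$, while $d(s,s')$ and $y_i-\{s\}$ have valuation $2$. So all entries of the matrices $\Rc_i$ occurring in \eqref{main} have nonnegative valuation, and every $g(C_L)$ has valuation
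\[
L(L+1)+2L^2-L(L+1)=2L^2 .
\]
Clear negative powers of the $x_i$, which have valuation $0$, and put $u_i=0$. This shows that $3^{-L^2}\Psi_L(1,\dots,1)$ has coefficients in $\mathbb Z[\omega]$. They are also rational, because $Z_L$ and the stationary distribution $\Psi_L/Z_L$ of $H$ are defined over $\mathbb Q$. This completes the proof of Theorem~\ref{th:gs}.

\section{The boundary-to-boundary current}

Let $r=\omega$ and $x_1=e^{-\ii\theta}$ with $0<\theta<\pi/3$. Let $x_2,\dots,x_L,\zeta_1,\zeta_2$ be generic points on the unit circle with arguments in $(-\theta,\theta)$. The weights \eqref{weights} are then probabilities, and repeated application of $A$ builds a random loop configuration on the strip. Let $N^\circ$ and $N^\times$ be the mean numbers of closed loops and of crossing lines per period. They are the sums of the components of $(\partial_nA)\Psi_L/Z_L$ and $(\partial_\beta A)\Psi_L/Z_L$, where the derivatives act only on the matrices $e_i$. In this form they are rational functions of all parameters.

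\begin{thm}\label{th:cur}
The mean number of crossing lines per period is
\begin{equation}\label{cur}
N^\times=(-1)^L\,2\ii\sqrt3\ x_1\frac{\partial}{\partial x_1}\log\frac{S_{L+1}(\zeta_1,x)\,S_{L+1}(x,\zeta_2)}{S_L(x)\,S_{L+2}(\zeta_1,x,\zeta_2)}.
\end{equation}
\end{thm}

The proof uses two known ideas. One is to read off a current from a deformed $q$KZ equation, as is done for the exclusion process, see \cite{FV}. The other is to replace an open boundary by a reflecting one with an extra site \cite{Can,FN}.

\begin{proof}
Sum the components of \eqref{A}, and apply $D=r\,\partial/\partial r$ at $r=\omega$. The terms containing $D\Psi_L$ cancel. From \eqref{par} we have $Dn=-4[\omega]$ and $D\beta=[\omega]$. For all $r$, the boundary factors of $A$ have $a+b=1$ and the bulk factors have $a+nb=1$. In the bulk this gives $D(a+b)=4[\omega]b$. Let $B$ be the sum of the bulk weights $b$, and put $\mathcal D=-2[\omega]\,x_1\partial/\partial x_1$. Using $[\omega]^2=-3$ we obtain
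\begin{equation}\label{first}
4(N^\circ-B)-N^\times=\mathcal D\log Z_L.
\end{equation}

Now let $y_2$ and then $y_1$ tend to $+\infty$. The boundary weights tend to zero, and $\Psi_L/Z_L$ tends to a stationary distribution of the chain without $e_0$ and $e_L$. In that chain the number of sites attached to the boundaries never increases, and each crossing line lowers it. Hence $N^\times\to0$. The right side of \eqref{first} tends to $4\mathcal D\log S_L$. So for two reflecting boundaries and any number $m$ of sites, the mean number of loops per period is
\begin{equation}\label{refl}
B+\mathcal D\log S_m .
\end{equation}

We return to the open strip. Each tile $e_0$ puts two line ends on the left boundary, and we close these up in one of two ways. For $\epsilon_1=0$ we join the two ends of each tile, which gives a reflecting boundary. For $\epsilon_1=1$ we join the upper end of each tile to the lower end of the next. This turns $e_0$ into a bulk generator acting on site $1$ and an extra site. Define $\epsilon_2$ in the same way on the right, and let $N^{\epsilon_1\epsilon_2}$ be the resulting mean number of loops per period.

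By \eqref{weights}, the boundary weight $1-b$ is the product of the bulk weights $1-b$ at $t=x_1/\zeta_i$ and $t=x_1\zeta_i$. So $\epsilon_i=1$ gives the reflecting model with an extra variable $\zeta_i$, in which the two consecutive tiles on the extra site have been merged. Merging loses one loop when both tiles are $e$. That correction, like each term of $B$, depends on at most one of $\epsilon_1,\epsilon_2$. Hence \eqref{refl} gives
\begin{equation}\label{alt}
N^{00}-N^{10}-N^{01}+N^{11}=\mathcal D\log\frac{S_L(x)\,S_{L+2}(\zeta_1,x,\zeta_2)}{S_{L+1}(\zeta_1,x)\,S_{L+1}(x,\zeta_2)}.
\end{equation}

A loop which contains no crossing line touches at most one boundary, and such loops cancel on the left of \eqref{alt}. To count the others, colour the faces of the configuration modulo $2$, giving colour $j$ to the face between sites $j$ and $j+1$. The closing arcs run along the boundary segments of colour $1+\epsilon_1$ on the left, and of colour $L+1+\epsilon_2$ on the right. Between two consecutive crossing lines lies exactly one face touching both boundaries, and these faces alternate in colour.

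If $\epsilon_1+\epsilon_2\equiv L$, every second such face is closed off on both sides, and we get one loop for every two crossing lines. Otherwise the crossing lines join into a single zigzag and form no loop. The left side of \eqref{alt} is therefore $(-1)^LN^\times$. As $[\omega]=\ii\sqrt3$, this is \eqref{cur}.
\end{proof}

The double row transfer matrix is a special case. Take $L+2$ sites with $(x_1,x_2)=(w,\omega w)$. The first factor of $A$ is then $e_1$. Combining it with the last two factors of the previous period, which does not change $N^\times$, we get
\[
e_1(a+be_0)(a'+b'e_1)=(1-a'b)\,e_1+a'b\,e_1e_0,\qquad a'b=-\frac{[\omega][\omega w]}{y_1-\{w/\omega\}}.
\]
This is the left boundary tile of a double row with spectral parameter $w^{1/2}$ on the other $L$ sites. It is shown in \cite{GNP} that their current $Y$ is half the mean number of crossing lines per double row. So this case of \eqref{cur} is the formula for $Y$ stated there, and $N^\times/2$ for $L$ sites is their expression for the current $X$.

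\section{Conclusion}

We have obtained every component of the groundstate with two open boundaries, together with its deformation to arbitrary $q$. The construction has two steps. At generic $q$ the link pattern module is irreducible, and a Pfaffian generates the solution. Interpolation in a boundary parameter then gives a formula which stays regular at $q=e^{2\pi\ii/3}$, where irreducibility is lost.

Two questions about the homogeneous limit remain open. The terms of \eqref{main} are not positive, so the formula does not provide a set of fully packed loop configurations counted by the integers of Theorem~\ref{th:gs}. Also, although the components are coprime as polynomials, their values at $x_i=c_i=1$ have a common divisor. Its conjectured value \cite{MNGB,Pya} is not proved here.

\appendix

\section{Proof of Lemma~\ref{lem:pf}}\label{ap:pf}

\emph{i.} By \eqref{elem}, the Pfaffian times $\prod_{i<j}h(x_i,x_j)$ is an antisymmetric polynomial in the $\{x_i\}$. It is therefore divisible by $\prod_{i<j}d(x_i,x_j)$. The bound in $y_2$ is clear. If $k$ of the variables are multiplied by $t\to\infty$, the matrix entries stay bounded, and the prefactor in \eqref{pf} grows like $t^{(L-1)+\dots+(L-k)}$. With $W_L$-invariance this gives the degree bound. For $x_1\gg\dots\gg x_L\gg1$ all entries above the diagonal tend to $1$, and so does the Pfaffian.

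\emph{ii.} Since $h(u,r^2u)=0$, only the terms of the Pfaffian which pair the first two variables survive. It remains to use $\{u\}+\{r^2u\}=\{r\}\{ru\}$ and
\[
\frac{h(u,v)\,h(r^2u,v)}{d(u,v)\,d(r^2u,v)}=d(u/r^2,v)\,d(r^4u,v).
\]

\emph{iii.} The cases $L=1,2$ are immediate. For $L\ge3$ both sides have degree at most $L-1$ in $\{x_1\}$. Both vanish at $x_1=z/r^2$, the left side by ii. They also agree at $x_1=r^{\pm2}x_j$ for $1<j<L$. This follows from ii, the case $L-2$, and the identity
\[
d(ru,z/r)\,d(u/r^2,z)\,d(r^4u,z)=d(ru,r^3z)\,d(u,z/r^2)\,d(r^2u,z/r^2),
\]
whose two sides have the same zeros and leading term in $u$. We have found $2L-3\ge L$ points of agreement.

\emph{iv.} The numerator of $G$ is a Laurent polynomial invariant under $w\mapsto1/w$, and by ii it vanishes at $w=x_i$. So $G$ is a polynomial in $\{w\}$. As $w\to\infty$, the $(1,2)$ entry of the matrix has a finite nonzero limit, and all entries of the first two rows in the later columns tend to $1$. Subtracting one of these rows and columns from the other, the Pfaffian becomes the $(1,2)$ entry times the Pfaffian of size $L$. Hence $F_{L+2}(w/r^2,r^2w,x)\sim\{r^2\}\,w^{2L+1}F_L(x)$.

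\section{Proof of Proposition~\ref{pr:key}}\label{ap:res}

We write the $\eta_j$ as single contour integrals, in the spirit of \cite{DFZJ07}. Abbreviate $F=F_L(x;y_2)$ and $\Delta=\Delta_L$, and put
\begin{gather*}
\Omega(w)=-\frac{G(w)\,[w]\,(\{w\}-y_1)}{[q][r^2]\,[rw][w/r]\,(\{r^2w\}-y_1)\prod_{i=1}^Ld(w/q,x_i)},\\
p(u)=\frac{w-qu}{qw-u}=\frac{d(w,qu)}{d(qw,u)},\qquad P_j=\prod_{i=j}^Lp(x_i).
\end{gather*}
Let $J(f)$ be the sum of the residues of $f\,\Omega\,dw/w$ at $w=\pm1/r$ and at the points $w=x_i^{\pm1}/q$. Since $\Omega$ and this set of points are $W_L$-invariant, $J$ commutes with $\pi_0,\dots,\pi_{L-1}$. We define
\[
\eta_j=\Delta\,J(P_j-1)\qquad(1\le j\le L+1).
\]

Let $\varepsilon=\pm1$. Lemma~\ref{lem:pf}.ii, with $u=\varepsilon r$, gives
\[
G(\varepsilon/r)=\{r\}(\varepsilon\{r^2\}-y_2)\,F\prod_{i=1}^Ld(\varepsilon r^5,x_i).
\]
The residue of $\Omega\,dw/w$ at $w=\varepsilon/r$ is therefore
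\begin{equation}\label{J1}
\Omega_\varepsilon=-\frac{\{r^2\}-\varepsilon y_2}{2[q][r^2]}\,F,\qquad\text{so that}\qquad J(1)=-\frac{F}{[r^2]^2}.
\end{equation}

\subsection*{The right boundary}

Write $z=x_L$. The residues of $(p(z)-1)\,\Omega\,dw/w$ at $w=\pm1/r$ add up to
\begin{equation}\label{B1}
\sum_\varepsilon\Omega_\varepsilon\Bigl(q-1+\frac{\varepsilon r^3[q]}{z-\varepsilon r^3}\Bigr)=\frac{k_2(z)}{[r^2][z/r^3]}\,F .
\end{equation}
To check this, divide by $F$ and compare the poles at $z=\pm r^3$ and the values at $z=\infty$.

The only other contribution to $J(P_L-1)$ comes from $w=z/q$, and equals $-[q]\,\Omega(z/q)$. Lemma~\ref{lem:pf}.ii, with $u=z/r^2$, gives
\[
G(z/q)=[q]\,[z/r^5]\,k_2(z)\,(\pi_LF)\prod_{i<L}d(r^2z,x_i).
\]
We also have $d(z/q^2,z)=-[q][z/q]$ and
\[
\frac{\pi_L\Delta}{\Delta}=\frac{\{z/q\}-y_1}{\{z/r^2\}-y_1}\prod_{i<L}\frac{d(r^2z,x_i)}{d(z/q^2,x_i)}.
\]
Together these yield
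\begin{equation}\label{B2}
-[q]\,\Omega(z/q)=-\frac{k_2(z)}{[r^2][z/r^3]}\,\frac{\pi_L(\Delta F)}{\Delta}.
\end{equation}
Adding \eqref{B1} and \eqref{B2} we get $\eta_L=(E_L-1)\eta_0$, which is \eqref{ra}.

\subsection*{The bulk}

For $1\le i<L$ and any $f$,
\[
E_i(\Delta f)=\Delta\,\frac{qx_{i+1}-x_i/q}{x_i-x_{i+1}}\,(f-\pi_if).
\]
Clearing denominators shows that
\[
\frac{qv-u/q}{u-v}\bigl(p(v)-p(u)\bigr)=n\,p(v)+p(u)p(v)+1 .
\]
Hence, for $2\le j\le L$,
\[
E_{j-1}\eta_j=\Delta\,J(nP_j+P_{j-1}+P_{j+1})=n\eta_j+\eta_{j-1}+\eta_{j+1}+(n+2)\Delta J(1).
\]
Since $n+2=-[r^2]^2$, the last term is $\eta_0$ by \eqref{J1}. This is \eqref{rb}.

\subsection*{The left boundary}

For any $f$,
\[
(E_0-1)(\Delta f)=\Delta\,\frac{k_1(1/x_1)\,\pi_0f-k_1(x_1)f}{[r^2][x_1]},
\]
which equals $-\Delta f$ if $f$ is $\pi_0$-invariant. From the second form of $p$ we find
\[
\kappa:=\frac{k_1(1/x_1)p(1/x_1)-k_1(x_1)p(x_1)}{[r^2][x_1]}-1=-\frac{\{r^2\}\,(\{r^2w\}-y_1)}{d(qw,x_1)}.
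\]
It follows that
\[
(E_0-1)\eta_1-\eta_2=\Delta\bigl(J(\kappa P_2)+2J(1)\bigr).
\]
By \eqref{elem}, the differential in $J(\kappa P_2)$ depends only on $X=\{w\}$:
\[
\kappa P_2\,\Omega\,\frac{dw}{w}=\frac{G\,(X-y_1)\,dX}{[r^2]^2\,(X^2-\{r\}^2)\,(X-\{qx_1\})\prod_{i=1}^L(X-\{x_i/q\})}.
\]
The points defining $J$ contain exactly one preimage of each finite pole in $X$, namely $\pm1/r$, $1/(qx_1)$ and $x_i/q$. So $J(\kappa P_2)$ is the coefficient of $1/X$ at infinity, which by Lemma~\ref{lem:pf}.iv is $\{r^2\}F/[r^2]^2$. With \eqref{J1} we conclude that
\[
(E_0-1)\eta_1-\eta_2=\frac{\{r^2\}-2}{[r^2]^2}\,\Delta F=\beta^2\eta_0,
\]
which is \eqref{rc}.

\end{document}
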